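# Variance sum rule with memory and inertia: entropy production and its optimal force-free bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The variance sum rule (VSR) of Di Terlizzi, Baiesi and Ritort gives the entropy production rate $\sigma$ of an overdamped Markovian system in terms of displacement and force variances. We extend it to generalised Langevin dynamics in viscoelastic baths, with or without inertia, for any causal stationary force, which may be nonlinear and depend on hidden variables. The two variances still fix $\sigma$ exactly, but we prove that their short-time behaviour is no longer enough. We then eliminate the force and find, in closed form, the range of $\sigma$ compatible with a given displacement variance. Its lower end is always attained and, for overdamped probes, it also bounds the total entropy production of probe and hidden variables. With inertia there is a finite upper end as well. We solve two models. In one of them the new bound is asymptotically exact, while the bound based on traffic and inflow rate captures an arbitrarily small fraction of $\sigma$.

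## 1. Introduction

The entropy production rate $\sigma$ of a nonequilibrium steady state (NESS) is hard to measure. Stochastic energetics obtains it from the correlation between force and velocity [1, 2]. The Harada–Sasa relation [3], extended to baths with memory by Deutsch and Narayan [4], requires the response at all frequencies.

The variance sum rule [5, 6] (reviewed in [7]) uses only the variance of the force and the short-time curvature of the displacement variance. Discarding the force gives a force-free lower bound [6]. This bound was improved in [8] and again in [9], where the traffic and the inflow rate of the observed coordinates bound the total entropy production. Other bounds use correlation times and power spectra [10].

The VSR and these bounds rest on overdamped Markovian dynamics. A probe in a gel or in the cytoplasm, however, feels friction with memory [11]. There the formula of [6] fails even in equilibrium, where it can return a negative rate. The bounds of [8, 9] survive if the memory is represented by hidden variables, but they may miss almost all the dissipation. Uncertainty relations with memory exist [12, 13], but they need an observable current.

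Here we derive the VSR, and an exact formula for $\sigma$, in the presence of memory and inertia. We also determine the best bounds on $\sigma$ that follow from the displacement variance in a known bath.

Several ingredients are classical: the spectral heat balance of [4], spectral factorisation and the extremal property of minimum-phase filters [14, 15], and the entropy balance of causal filtering [16]. The inequality between spectrum and squared response that we use is of the type discussed in [17]. To our knowledge, the resulting sum rule and optimal bounds for baths with memory are new.

Section 2 states the results and section 3 proves them. Sections 4 and 5 treat solvable models, and section 6 compares the formulas.

## 2. Variance sum rule with memory

We set $k_B=1$ and consider a coordinate obeying
$$
m\ddot x_t+\gamma\dot x_t+\int_{-\infty}^t dt'\,\Gamma(t-t')\,\dot x_{t'}=F_t+\eta_t ,\qquad \Gamma(t)=\int\rho(da)\,e^{-at}. \tag{1}
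$$
The relaxation spectrum $\rho$ is any positive measure on $(0,\infty)$ with $\int\rho(da)/(1+a)<\infty$. This includes sums of Maxwell modes and power-law tails. We treat two cases:

- **overdamped:** $m=0$, $\gamma>0$ and $\Gamma(0)<\infty$;
- **inertial:** $m>0$ and $\gamma\ge0$, with $\gamma$ and $\rho$ not both zero.

The impedance and its dissipative part are
$$
Z(s)=ms+\gamma+\int\frac{\rho(da)}{s+a},\qquad \zeta(\omega)=\operatorname{Re}Z(i\omega)=\gamma+\int\frac{a\,\rho(da)}{a^2+\omega^2}. \tag{2}
$$
Spectra are defined by $\mathrm{Cov}(A_t,B_0)=\int\frac{d\omega}{2\pi}e^{i\omega t}S_{AB}(\omega)$, with $S_A=S_{AA}$, and hats denote Laplace transforms. The noise is Gaussian with zero mean and $S_\eta=2T\zeta$.

For an even function $u\ge0$, the minimum-phase (outer) filter with squared modulus $u$ is
$$
\mathrm{Out}[u](s)=\exp\int\frac{d\omega}{2\pi}\,\frac{s\,\ln u(\omega)}{s^2+\omega^2},\qquad \operatorname{Re}s>0. \tag{3}
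$$
With $K=\mathrm{Out}[2T\zeta]$ we have $\eta=K\xi$, where $\xi$ is a unit white noise with the same past as $\eta$.

By a *steady state* we mean a solution of (1) with two properties:

- $F$, $\xi$ and the increments of $x$ are jointly stationary and have spectral densities, and $F$ has finite variance $\mathcal V_F$.
- The force is causal: $F_t$ is uncorrelated with $\xi_{t'}$ for $t'>t$.

Causality holds whenever $F_t$ is determined by the past of the bath noise and by randomness independent of the bath. Nonlinear potentials, active forces, delayed feedback and unobserved coordinates are therefore all allowed.

As in [6], $\sigma$ is the heat flow into the bath divided by $T$. In terms of $Q(h)=\frac12\langle(F_h+F_0)(x_h-x_0)\rangle$, we set
$$
T\sigma=\lim_{a\to\infty}a^2\hat Q(a). \tag{4}
$$
This equals the Stratonovich average $\langle F\circ\dot x\rangle=\lim_{h\to0}Q(h)/h$ whenever the latter exists. The limit (4) always exists in the inertial case. In the overdamped case we assume that it exists and is finite. The mean velocity $v$ contributes $\sigma_0=\langle F\rangle v/T=Z(0)v^2/T$, with $v=\sigma_0=0$ if $Z(0)=\infty$.

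The variance of the displacement is
$$
\mathcal V_{\Delta x}(t)=\int\frac{d\omega}{2\pi}\,\frac{2(1-\cos\omega t)}{\omega^2}\,S_{\dot x}(\omega), \tag{5}
$$
and it determines $S_{\dot x}$. The impulse variance $\mathcal V_{\Sigma_F}(t)$ is related to $S_F$ in the same way.

We also need the rescaled velocity $\dot X=(Z/K)(\dot x-v)$ and force $\phi=(F-\langle F\rangle)/K$, whose spectra are
$$
r=\frac{|Z(i\omega)|^2S_{\dot x}}{2T\zeta},\qquad f=\frac{S_F}{2T\zeta}. \tag{6}
$$
Thus $r$ is the measured spectrum divided by that of the free probe. Replacing $S_{\dot x}$ by $r$ or $f$ in (5) gives $\mathcal V_{\Delta X}$ and $\mathcal V_{\Sigma_\phi}$. These are known linear transforms of $\mathcal V_{\Delta x}$ and $\mathcal V_{\Sigma_F}$, respectively.

**Sum rule.** In every steady state and for all $a>0$,
$$
2\hat{\mathcal V}_{\Delta x}(a)+\frac{2T}{Z(a)}\left[\hat{\mathcal V}_{\Sigma_\phi}(a)-\hat{\mathcal V}_{\Delta X}(a)\right]=\frac{2T}{a^2Z(a)}+\hat{\mathcal S}(a). \tag{7}
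$$
The first term on the right is the transformed displacement variance of the free probe. The excess variance is
$$
\mathcal S(t)=4\int\frac{d\omega}{2\pi}\,\frac{1-\cos\omega t}{\omega^2}\,\frac{j(\omega)}{\zeta(\omega)},\qquad j=\operatorname{Re}S_{F\dot x}. \tag{8}
$$
It vanishes when position–force correlations are symmetric in time, and hence in equilibrium. For $m=0$ and $\rho=0$, equation (7) becomes $\mathcal V_{\Delta x}+\gamma^{-2}\mathcal V_{\Sigma_F}=2Dt+\mathcal S$ with $D=T/\gamma$, the VSR of [5, 6].

**Entropy production.** The bath enters through the linear functional
$$
\mathcal B[u]=\gamma\lim_{a\to\infty}a\,u(a)+\int\rho(da)\,u(a), \tag{9}
$$
whose first term is omitted if $\gamma=0$. We prove that
$$
\sigma=\sigma_0+\frac{\mathcal B[a^2\hat{\mathcal S}]}{4T}=\sigma_0+\frac1{4T}\left[\gamma\,\ddot{\mathcal S}(0^+)+\int_0^\infty dt\,\ddot\Gamma(t)\,\mathcal S(t)\right], \tag{10}
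$$
where $\ddot{\mathcal S}(0^+)$ means $\lim_{a\to\infty}a^3\hat{\mathcal S}(a)$. In terms of the two variances,
$$
\boxed{\;\sigma=\sigma_0+\sigma_c+\frac1{2T}\int\frac{d\omega}{2\pi}\,\mu(\omega)\,S_F(\omega)\;} \tag{11}
$$
with
$$
\sigma_c=\mathcal B\!\left[\frac{a^2\hat{\mathcal V}_{\Delta x}}{2T}-\frac{1+a^2\hat{\mathcal V}_{\Delta X}}{2Z}\right],\qquad
\mu(\omega)=\frac1{\zeta(\omega)}\left[\frac{\gamma}{Z(\infty)}+\int\frac{\rho(da)}{Z(a)}\frac{a}{a^2+\omega^2}\right]. \tag{12}
$$
Formula (11) contains no cross-correlation and no response function. The effective mobility $\mu(\omega)\ge0$ is a weighted mean of $1/Z(a)$ over the relaxation rates of the bath.

Without mass and memory, $\mu=1/\gamma$ and $\sigma_c=\partial_t^2\mathcal V_{\Delta x}|_{t=0}/4D$, which is the formula of [6]. (The factor $1/4$ in (10) is missing from equation (8) of the preprint of [6], but appears in its equation (9).)

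With memory, finite times are unavoidable. Take any overdamped bath with $\rho\neq0$ and $Z(0)<\infty$. Then there are two steady states with different $\sigma$ that share $v$, the whole function $\mathcal V_{\Delta x}$, and $\mathcal V_{\Sigma_F}$ on an interval $[0,t_0]$. No formula built from derivatives of the variances at $t=0$ can therefore hold.

**Optimal force-free bounds.** Now fix the bath, $v$ and the displacement variance of some steady state, and let the force be unknown. Put $\chi_*=\mathrm{Out}[r]$ and
$$
\boxed{\;\sigma_-=\sigma_0+\mathcal B\!\left[\frac{a^2\hat{\mathcal V}_{\Delta x}(a)}{2T}-\frac{\chi_*(a)}{Z(a)}\right]\;} \tag{13}
$$
This number is finite, and $\sigma_-\ge\sigma_0+\sigma_c$. Every steady state with these data satisfies
$$
\sigma_-\le\sigma\le\sigma_+,\qquad
\sigma_+=\begin{cases}\infty&\text{(overdamped)},\\[2pt] \sigma_-+2\displaystyle\int\rho(da)\,\frac{\chi_*(a)}{Z(a)}<\infty&\text{(inertial)}.\end{cases} \tag{14}
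$$
Conversely, $\sigma_-$ and all values strictly between $\sigma_-$ and $\sigma_+$ occur in Gaussian steady states with the same data. Neither bound can be improved.

**Total entropy production.** Suppose that $F_t=F(x_t,y_t)$, where $y$ is a hidden Markov jump process or diffusion. Its dynamics may depend on $x_t$, and its noise is independent of the bath. It sends entropy to its own reservoirs at a rate $\sigma_y$.

This rate may be negative, so a bound on $\sigma$ does not automatically bound $\sigma_{\rm tot}=\sigma+\sigma_y$. Nevertheless, in the overdamped case and under the regularity conditions stated in section 3.5,
$$
\sigma_{\rm tot}\ge\frac{\sigma+\sigma_-}{2}\ge\sigma_- . \tag{15}
$$

**Several dimensions.** The two settings of [6] have direct counterparts with memory. Either the impedance matrix is diagonal, with independent baths at different temperatures, or there is one temperature and the impedance is $Z(s)$ times a constant positive definite matrix. A rotation reduces the second setting to the first.

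Since $F$ is arbitrary, (7)–(14) apply to each coordinate, and the contributions to $\sigma$ add up. The multidimensional entropy formula of [6] is thus a special case. The summed bounds are optimal given the individual displacement variances, because extremal coordinates can be taken independent. Appendix C recovers $\sigma$ also for non-commuting friction matrices and for hydrodynamic memory.

## 3. Derivations

We use the Poisson average
$$
P_a[u]=\int\frac{d\omega}{\pi}\,\frac{a\,u(\omega)}{a^2+\omega^2},
$$
and call $u$ Poisson integrable if $P_1[|u|]<\infty$. The Laplace transforms of (5) and (8) give
$$
a^2\hat{\mathcal V}_{\Delta x}=P_a[S_{\dot x}],\quad a^2\hat{\mathcal V}_{\Delta X}=P_a[r],\quad a^2\hat{\mathcal V}_{\Sigma_\phi}=P_a[f],\quad a^2\hat{\mathcal S}=2P_a[j/\zeta]. \tag{16}
$$
For $u\ge0$, monotone convergence and (2) give
$$
\int\frac{d\omega}{2\pi}\,u=\frac12\lim_{a\to\infty}aP_a[u],\qquad \int\frac{d\omega}{2\pi}(\zeta-\gamma)\,u=\frac12\int\rho(da)\,P_a[u]. \tag{17}
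$$
These identities extend to signed $u$ when the left sides converge absolutely. In particular,
$$
\mathcal V_F=T\,\mathcal B\big[P_a[f]\big]. \tag{18}
$$

Let $H^2$ be the space of Laplace transforms of real square-integrable functions on $(0,\infty)$, and let $\mathcal H=(1+s)H^2$. Appendix A lists the standard facts (A1)–(A4) about these spaces. Appendix B shows that $K\in\mathcal H$, and that $1/Z$ and $1/[(1+s)K]$ are bounded for $\operatorname{Re}s>0$.

### 3.1. VSR

Project the force orthogonally on the linear span of $\xi$. By causality,
$$
F_t-\langle F\rangle=\int_0^\infty dt'\,g(t')\,\xi_{t-t'}+F^\perp_t ,
$$
where $\int g^2\le\mathcal V_F$ and $F^\perp$ is uncorrelated with $\xi$ at all times. This decomposition is exact for nonlinear forces too.

Define $G=\hat g/K$ and $\chi=1+G$. Both belong to $\mathcal H$, because $1/[(1+s)K]$ is bounded. Let $n=S_{F^\perp}/2T\zeta\ge0$. Equation (1) reads $\dot X=\phi+\xi$, so
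$$
f=|G|^2+n,\qquad r=|\chi|^2+n,\qquad S_{\dot X\xi}=\chi . \tag{19}
$$
The function $f$ is Poisson integrable since $\mathcal V_F<\infty$, and so is $r\le2+2f$.

We will also use the converse. Suppose that $KG\in H^2$, and that $n\ge0$ is even with $\int\zeta n\,d\omega<\infty$. Take an independent Gaussian $F^\perp$ with spectrum $2T\zeta n$, build $F$ as above, and define $\dot x$ from (1). This gives a Gaussian steady state satisfying (19).

Subtracting the first two equations of (19) eliminates $n$ and leaves $2\operatorname{Re}\chi=1+r-f$. By (A1),
$$
\chi(a)=\tfrac12\big(1+P_a[r]-P_a[f]\big). \tag{20}
$$
Next, the fluctuating parts obey $F=Z\dot x-\eta$, and $S_{\dot x\eta}=2T\zeta\chi/Z$. Hence
$$
j=\zeta\left(S_{\dot x}-2T\operatorname{Re}\frac{\chi}{Z}\right). \tag{21}
$$
This is the heat balance of [4], with $\chi/Z$ in the role of the response. Since $\chi/Z\in\mathcal H$, (A1) and (16) give
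$$
a^2\hat{\mathcal S}(a)=2a^2\hat{\mathcal V}_{\Delta x}(a)-\frac{4T\chi(a)}{Z(a)}. \tag{22}
$$
Inserting (20) proves (7).

### 3.2. Entropy production from the VSR

The spectral representation gives $Q(h)=T\sigma_0h+\int\frac{d\omega}{2\pi}\,j(\omega)\sin(\omega h)/\omega$. The integral converges absolutely, because $j/(1+|\omega|)$ is integrable (Appendix B). Splitting $j=\gamma j/\zeta+(\zeta-\gamma)j/\zeta$, we get
$$
a^2\hat Q(a)=T\sigma_0+\frac{\gamma a}{2}P_a[j/\zeta]+\int\frac{d\omega}{2\pi}\,\frac{a^2}{a^2+\omega^2}\,(\zeta-\gamma)\frac j\zeta .
$$
Appendix B also shows that $(\zeta-\gamma)j/\zeta$ is integrable. By dominated convergence and (17), the last term tends to $\frac12\int\rho(da)P_a[j/\zeta]$. With (16), this is the first form of (10). The second form follows from $\ddot\Gamma(t)=\int\rho(da)\,a^2e^{-at}$ and Fubini's theorem.

Using (22), we obtain
$$
\sigma=\sigma_0+\mathcal B\!\left[\frac{a^2\hat{\mathcal V}_{\Delta x}(a)}{2T}-\frac{\chi(a)}{Z(a)}\right]. \tag{23}
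$$
Now insert (20). By (17) and Tonelli's theorem, the part containing $f$ is
$$
\mathcal B\!\left[\frac{P_a[f]}{2Z(a)}\right]=\int\frac{d\omega}{2\pi}\,\zeta\mu f=\frac1{2T}\int\frac{d\omega}{2\pi}\,\mu\, S_F . \tag{24}
$$
It is finite because $\mu\le\sup_a1/Z(a)$. The remaining part is $\sigma_c$, which proves (11). The argument also shows that the existence of the limit (4) depends only on $\mathcal V_{\Delta x}$.

### 3.3. Short times do not suffice

For an overdamped bath with $\rho\ne0$,
$$
\mu(\omega)-\frac1\gamma=\frac1{\zeta(\omega)}\int\frac{a\,\rho(da)}{a^2+\omega^2}\left(\frac1{Z(a)}-\frac1\gamma\right)<0 .
$$
The modulus of this function is at most $(\zeta-\gamma)/\gamma^2$, which is integrable. Its inverse Fourier transform $M(t)$ is therefore continuous, and negative on some interval $|t|\le2t_0$.

Choose a smooth, even, nonzero function $c(t)\ge0$ supported in $t_0<|t|<2t_0$, with Fourier transform $\tilde c$. Since $\tilde c/\zeta$ is square integrable, there is $G_1\in H^2$ with $2\operatorname{Re}G_1=-\tilde c/2T\zeta$. If $Z(0)<\infty$, then $K$ is bounded, and both pairs
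$$
(G,n)=\big(0,\;|G_1|^2+2|\operatorname{Re}G_1|\big),\qquad (G,n)=\big(G_1,\;2|\operatorname{Re}G_1|-2\operatorname{Re}G_1\big)
$$
define steady states.

By (19), these states have the same $r$. Their force autocorrelations differ by $c(t)$, which vanishes for $|t|\le t_0$. In the first state $j=\zeta S_F/|Z|^2$ is integrable, so $\sigma$ exists in both. By (11), the two rates differ by $\frac1{2T}\int dt\,M(t)c(t)\neq0$.

### 3.4. Range of the entropy production

If $\gamma>0$, then $f$ is integrable. By (A1) and (17),
$$
|\chi(a)-1|^2\le P_a[f]=O(1/a),\qquad a\to\infty. \tag{25}
$$
If $\ln r$ is not Poisson integrable, (A2) forces $\chi\equiv0$ in every compatible state. By (25) this requires $\gamma=0$. In that case (3) gives $\chi_*=0$, and $\sigma=\sigma_-=\sigma_+$ is realised by the Gaussian state with the same $G$ and $n$. From now on $\ln r$ is Poisson integrable, so that $\chi_*\in\mathcal H$.

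*Lower bound.* Equation (19) gives $|\chi|^2\le r$. Hence, by (A2),
$$
|\chi(s)|\le|\chi_*(s)|,\qquad \operatorname{Re}s>0. \tag{26}
$$
Put $f_*=|\chi_*-1|^2=r+1-2\operatorname{Re}\chi_*$. Take its Poisson average and compare with (20):
$$
P_a[f]-P_a[f_*]=2\big[\chi_*(a)-\chi(a)\big]\ge0 . \tag{27}
$$
Therefore (24) remains finite with $f_*$ in place of $f$. It follows that
$$
\sigma_-=\sigma_0+\sigma_c+\mathcal B\!\left[\frac{P_a[f_*]}{2Z}\right]
$$
is finite and at least $\sigma_0+\sigma_c$. Finally, (13) and (23) give
$$
\sigma-\sigma_-=\mathcal B\!\left[\frac{\chi_*-\chi}{Z}\right]\ge0 . \tag{28}
$$

*Upper bound.* Let $m>0$. The first term of $\mathcal B$ in (28) vanishes: if $\gamma>0$, then $a(\chi_*-\chi)$ is bounded by (25) and (27), while $Z(a)\to\infty$. In the second term, (26) gives $\chi_*-\chi\le2\chi_*$. Hence $\sigma\le\sigma_+$.

To see that $\sigma_+$ is finite, note that $2\chi_*(a)\le1+P_a[r]\le3+2P_a[f]$. Then use (18), the boundedness of $1/Z$, and $\int\rho(da)/Z(a)<\infty$.

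*Attainment.* We must check that $\chi_*$ is produced by a causal force of finite variance. By (17), (18) and (27),
$$
\int\frac{d\omega}{2\pi}\,|K(\chi_*-1)|^2=T\,\mathcal B\big[P_a[f_*]\big]\le\mathcal V_F .
$$
So $K(\chi_*-1)\in H^2$ by (A3). For $b\ge0$, define
$$
\chi_b(s)=\chi_*(s)\,\frac{s-b}{s+b}.
$$
Then
$$
K(\chi_b-1)=K(\chi_*-1)\frac{s-b}{s+b}-\frac{2bK}{s+b}\in H^2 .
$$
The pair $(G,n)=(\chi_b-1,0)$, with the original mean force, thus defines a Gaussian steady state. It has the prescribed displacement variance, because $|\chi_b|^2=r$.

By (28), and by (25) applied to $\chi_*$, its rate is
$$
\sigma(b)=\sigma_-+\frac{2b\gamma}{Z(\infty)}+\int\rho(da)\,\frac{2b}{a+b}\,\frac{\chi_*(a)}{Z(a)} . \tag{29}
$$
This function is continuous and nondecreasing. It equals $\sigma_-$ at $b=0$ and tends to $\sigma_+$ as $b\to\infty$. This completes the proof of (14) and of its converse.

The minimiser is the linear feedback $F-\langle F\rangle=Z(1-1/\chi_*)(\dot x-v)$. By (A4), it uses only the past of the probe.

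### 3.5. Hidden variables

Let $m=0$, and let $L_x$ be the generator of $y$ at fixed $x$. Write $\sigma_y=\langle e(x_t,y_t)\rangle$, where $e$ is the local rate of entropy flow. For jump rates $w_{yy'}(x)$, it is $e=\sum_{y'}w_{yy'}\ln(w_{yy'}/w_{y'y})$. For a diffusion with force $F_y$, mobility $\mu_y$ and temperature $T_y$, it is $e=\mu_y(F_y^2/T_y+\partial_yF_y)$, and sums over $y$ become integrals.

The second law at fixed $x$ [2] states that, for every distribution $p$,
$$
\sum_y\left[p\,e-(L_x^\dagger p)\ln p\right]\ge0 . \tag{30}
$$
We apply it to $\pi_t$, the conditional distribution of $y_t$ given the history of $x$. We assume that $\pi_t$ is positive and regular enough for Itô's formula, and that its mean entropy is finite and stationary.

The history of $x$ after a given time carries the same information as that of $X$, by (A4), and $\dot X=\phi+\xi$. The filtering equation [18] is therefore
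$$
d\pi_t(y)=L_{x_t}^\dagger\pi_t(y)\,dt+\pi_t(y)\big[\bar\phi_t(y)-\bar\phi_t\big]\,d\bar W_t .
$$
Here $\bar\phi_t$ is the mean of $\phi_t$ given the history, $\bar\phi_t(y)$ is its mean given also $y_t=y$, and $\bar W$ is a Wiener process. Itô's formula and the stationarity of $-\langle\sum\pi_t\ln\pi_t\rangle$ give
$$
-\Big\langle\sum_y(L^\dagger_{x_t}\pi_t)\ln\pi_t\Big\rangle=\tfrac12\big\langle[\bar\phi_t(y_t)-\bar\phi_t]^2\big\rangle\le\tfrac12\big\langle(\phi_t-\bar\phi_t)^2\big\rangle ,
$$
where the last step is Jensen's inequality. Together with (30), this yields
$$
\sigma_y\ge-\tfrac12\big\langle(\phi_t-\bar\phi_t)^2\big\rangle , \tag{31}
$$
a second law with information of the kind derived in [16].

The conditional mean is at least as accurate as the causal linear estimate $(1-1/\chi_*)\dot X$. The error of that estimate is $\dot X/\chi_*-\xi$, whose spectrum is $2\operatorname{Re}(1-\chi/\chi_*)$ by (19). The ratio $\chi/\chi_*$ is bounded and analytic by (26), and $\chi_*(a)\to1$. Hence (A1) and (17) give
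$$
\big\langle(\phi_t-\bar\phi_t)^2\big\rangle\le\lim_{a\to\infty}a\big[\chi_*(a)-\chi(a)\big]\le\sigma-\sigma_- .
$$
The last step keeps only the first term of $\mathcal B$ in (28), with $Z(\infty)=\gamma$. Inserting this in (31) proves (15).

## 4. Stochastic switching trap in a viscoelastic fluid

We place the switching trap of [5, 6] in a bath with memory. With the origin at the mean trap position, $F_t=-\kappa x_t+A_t$. Here $A$ is an autonomous telegraph force with covariance $\epsilon^2e^{-w|t|}$. An Ornstein–Uhlenbeck force with the same covariance gives the same formulas below. In both cases $\sigma_y=0$.

Let $R=1/(Z+\kappa/s)$. Then $\dot x=R(\eta+A)$ and $\chi=ZR$, so (21) gives $j=\zeta|R|^2S_A=S_A\operatorname{Re}R$. By (A1),
$$
\sigma=\frac{\epsilon^2}{T\,[Z(w)+\kappa/w]} . \tag{32}
$$
For $Z=\gamma$ this is the result of [6].

Now take $m=0$ and $\Gamma(t)=ke^{-\alpha t}$. Define $\nu^2=\alpha^2+k\alpha/\gamma$ and $\Lambda=\epsilon^2w/T\gamma$. Then
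$$
r=|\chi|^2\left[1+\frac{\Lambda(\omega^2+\alpha^2)}{(\omega^2+w^2)(\omega^2+\nu^2)}\right].
$$
The rational function $\chi$ has no zeros or poles for $\operatorname{Re}s>0$, so it is outer. Therefore $\chi_*=\chi E$, where
$$
E(s)=\frac{s^2+p_1s+p_0}{(s+w)(s+\nu)},\qquad p_0=\sqrt{w^2\nu^2+\Lambda\alpha^2},\qquad p_1=\sqrt{w^2+\nu^2+\Lambda+2p_0}.
$$
Equation (28) gives
$$
\sigma_-=\sigma-(p_1-w-\nu)-kR(\alpha)\,[E(\alpha)-1]. \tag{33}
$$
The bound is exact in equilibrium, where $\epsilon=0$ and $E=1$. For large $\epsilon$, the gap grows like $\epsilon$ while $\sigma\propto\epsilon^2$, so that $\sigma_-/\sigma\to1$.

We compare this with the Markovian formulas. The thermal part of the displacement variance has transform $2TR(s)/s^2$. Expanding it at large $s$ and adding the active part, we find
$$
\partial_t^2\mathcal V_{\Delta x}\big|_{t=0}=-\frac{2T(k+\kappa)}{\gamma^2}+2\int\frac{d\omega}{2\pi}|R|^2S_A .
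$$
In equilibrium $\mathcal V_F=\kappa T$. The formula of [6], used with the short-time mobility $1/\gamma$, would then return $-k/2\gamma$ instead of zero.

The bound of [9], which improves on those of [6, 8], is $\sigma_{\rm tot}\ge\max(\sigma_{\rm tr},0)$ with
$$
\sigma_{\rm tr}=\frac{\gamma}{2T}\,\partial_t^2\mathcal V_{\Delta x}\big|_{t=0}+\frac T\gamma\,I .
$$
Here $I$ is the Fisher information of the stationary density of $x$. The position is a Gaussian of variance $T/\kappa$ plus an independent variable, so $I\le\kappa/T$ [19]. Consequently,
$$
\sigma_{\rm tr}\le\vartheta\,\sigma-\frac k\gamma,\qquad \vartheta=\frac{\int d\omega\,\gamma\,|R|^2S_A}{\int d\omega\,\zeta\,|R|^2S_A}<1 . \tag{34}
$$

The ratio $\vartheta$ does not depend on $\epsilon$. For every $k>0$, the bound $\sigma_-$ therefore exceeds $\sigma_{\rm tr}$ at strong driving. Moreover, if $\alpha\to\infty$ at fixed $Z(0)=\gamma+k/\alpha$, dominated convergence gives $\vartheta\to\gamma/Z(0)$. This is the ratio of solvent to zero-shear viscosity, and it can be arbitrarily small.

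## 5. Inertial particle with exponential memory

This model provides an independent check of (11) for nonlinear forces. Let $m>0$, $\gamma=0$, $v=0$ and $\Gamma(t)=ke^{-\alpha t}$. Then $Z(\alpha)=m\alpha+k/2\alpha$ and $\mu(\omega)=1/Z(\alpha)$. A direct calculation gives
$$
2Z(\alpha)\,\zeta(\omega)-|Z(i\omega)|^2=2mk-m^2\omega^2 .
$$
Using $kP_\alpha[u]=2\int\frac{d\omega}{2\pi}\zeta u$ in (12), formula (11) becomes
$$
\sigma=\frac{\mathcal V_F-m^2\langle\ddot x^2\rangle+2mk\langle\dot x^2\rangle-kT}{T\,(2m\alpha+k/\alpha)} . \tag{35}
$$

To verify it, introduce the total bath force $u=m\ddot x-F$. It obeys $\dot u=-\alpha u-k\dot x+\sqrt{2Tk\alpha}\,\xi$, and $T\sigma=-\langle u\dot x\rangle$. Stationarity of $\langle u^2\rangle$ and $\langle u\dot x\rangle$ gives
$$
\langle u^2\rangle=kT(1+\sigma/\alpha),\qquad \langle u\ddot x\rangle=k\langle\dot x^2\rangle-\alpha T\sigma .
$$
Substituting these in $\mathcal V_F=\langle(m\ddot x-u)^2\rangle$ reproduces (35).

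If the force is unknown, (14) reduces to the optimal two-sided estimate
$$
\left|\,\sigma-\frac{k\alpha^2}{2T}\,\hat{\mathcal V}_{\Delta x}(\alpha)\right|\le\frac{k\,\chi_*(\alpha)}{Z(\alpha)} . \tag{36}
$$

## 6. Discussion

Equation (23) contains one function, $\chi(a)$, that the displacement variance does not fix. The formulas for $\sigma$ differ in how they obtain or replace it.

| Additional input | Value used for $\chi(a)$ | Outcome |
|---|---|---|
| Response $R$ | $Z(a)R(a)$ | exact $\sigma$ [3, 4] |
| Impulse variance | $\frac12(1+P_a[r]-P_a[f])$ | exact $\sigma$, equation (11) |
| None | $\frac12(1+P_a[r])$ | bound $\sigma_0+\sigma_c$, extending [6] |
| None | $\exp(\frac12P_a[\ln r])$ | optimal bound $\sigma_-$ |

The optimum is explicit because $\rho$ is positive. A single filter maximises $\chi(a)$ at every relaxation rate, and so it minimises the heat sent to all the modes of the bath at once.

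The results have limits. They require a known bath with position-independent friction, and variances over the whole relevant range of times. We have not analysed sampling errors.

Optimality refers to $\sigma$, the entropy delivered to the bath of the probe, within the class of all causal forces. This class includes feedback cooling, so $\sigma_-$ can be negative. We do not claim that (15) is optimal for $\sigma_{\rm tot}$. When memory is weak, the bound of [9] can be the larger one, and one should then use it. When a strongly driven probe dissipates mainly into viscoelastic modes, (33) and (34) show that $\sigma_-$ can be larger by an arbitrary factor.

## Appendix A. Facts on causal filters

The Cayley map sends $\mathcal H$ to the Hardy space of the disc, restricted to functions that are real on the real axis. The following facts are standard [14, 15]. Inside frequency integrals, analytic functions are evaluated at $s=i\omega$.

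**(A1)** If $h\in\mathcal H$, then $|h|^2$ is Poisson integrable and $h(a)=P_a[\operatorname{Re}h]$ for $a>0$. Multiplication by a bounded analytic function, real on the real axis, preserves $\mathcal H$ and $H^2$.

**(A2)** Let $u\ge0$ be even and Poisson integrable. If $\ln u$ is also Poisson integrable, then $\mathrm{Out}[u]\in\mathcal H$, its boundary modulus is $\sqrt u$, and it is bounded when $u$ is. If some nonzero $h\in\mathcal H$ satisfies $|h(i\omega)|^2\le u$, then $\ln u$ is Poisson integrable and $|h(s)|\le|\mathrm{Out}[u](s)|$ for $\operatorname{Re}s>0$.

**(A3)** A product of two elements of $\mathcal H$ with square-integrable boundary values belongs to $H^2$ (Smirnov's theorem).

**(A4)** The Smirnov class is an algebra containing $\mathcal H$, the outer functions and their reciprocals. Functions with positive real part, such as $Z$, are outer. Each member $\theta$ is an almost-everywhere limit of bounded analytic functions $\theta_n$ with $|\theta_n|\le|\theta|$. By dominated convergence, such a filter is causal whenever its output is defined in mean square.

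## Appendix B. Estimates on the bath and the heat spectrum

From (2), $P_a[\zeta]=Z(a)-ma<\infty$ and $\zeta\ge c_0/(1+\omega^2)$ for some $c_0>0$. Thus $\zeta$ and $\ln\zeta$ are Poisson integrable, and $K\in\mathcal H$. The function $1/[(1+s)K]$ is outer with bounded boundary modulus, so it is bounded.

For $\operatorname{Re}s>0$,
$$
\operatorname{Re}Z(s)\ge\gamma+\int\frac{a\,\rho(da)}{(|s|+a)^2},
$$
while $Z(s)-ms$ is bounded for $|s|\ge1$. Hence $|Z|\ge\gamma$ in the overdamped case, and $|Z|\ge c_1(1+|s|)$ with $c_1>0$ in the inertial case. In both cases $1/Z$ is bounded. In the inertial case we also get $\int\rho(da)/Z(a)<\infty$.

Since $\zeta\le|Z|$, the spectrum $S_{\dot x}=2T\zeta r/|Z|^2$ is at most a constant times $r$. It is therefore Poisson integrable. From $|j|^2\le S_FS_{\dot x}$ and the Cauchy–Schwarz inequality, $j/(1+|\omega|)$ is integrable.

In the overdamped case,
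$$
\frac{\zeta-\gamma}{\zeta}\le\min\left(1,\frac{\Gamma(0)}{2\gamma|\omega|}\right),
$$
so $(\zeta-\gamma)j/\zeta$ is integrable. In the inertial case, $S_{\dot x}\le2(S_F+2T\zeta)/|Z|^2$ is integrable. Then $j$ itself is integrable, and the limit (4) exists.

## Appendix C. Other linear baths

Consider $\mathbf Z\dot{\mathbf x}=\mathbf F+\mathbf K\boldsymbol\xi$ in $d$ dimensions, with a causal stationary force of finite variance. Assume that $\mathbf Z(i\omega)$ is invertible, that $\mathbf K^{-1}$ is bounded and analytic for $\operatorname{Re}s>0$, and that displacements have finite variance. The matrices need not commute. Hydrodynamic memory, for which $\zeta-\gamma\propto|\omega|^{1/2}$ with $\gamma>0$, is included.

Let $\mathbf r$ and $\mathbf f$ be the spectral matrices of the fluctuations of $\dot{\mathbf X}=\mathbf K^{-1}\mathbf Z\dot{\mathbf x}$ and $\boldsymbol\phi=\mathbf K^{-1}\mathbf F$. As in section 3.1, the entries of $\mathbf G=\mathbf S_{\phi\xi}$ belong to $H^2$. From $\dot{\mathbf X}=\boldsymbol\phi+\boldsymbol\xi$,
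$$
\mathbf r-\mathbf f-\mathbf 1=\mathbf G+\mathbf G^\dagger .
$$
The inverse Fourier transforms of $\mathbf G$ and $\mathbf G^\dagger$ are square integrable and supported on opposite half-lines. So $\mathbf G$ is the positive-time part of $\mathbf r-\mathbf f-\mathbf 1$.

Since $\mathbf S_{\dot X\phi}=\mathbf f+\mathbf G^\dagger$, the heat spectrum is
$$
j=\operatorname{Re}\operatorname{tr}\left[\mathbf Z^{-1}\mathbf K\,(\mathbf f+\mathbf G^\dagger)\,\mathbf K^\dagger\right].
$$
For a bath at temperature $T$, definition (4) then reads
$$
T\sigma=\langle\mathbf F\rangle\cdot\mathbf v+\lim_{a\to\infty}\frac a2P_a[j].
$$
Thus $\sigma$ is again fixed by the means and by the position–position and force–force correlations.
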